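\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ST}{\mathrm{ST}}
\DeclareMathOperator{\supp}{supp}

\title[Space-time boundaries of hyperbolic groups]{The space-time Martin boundary of \\ a random walk on a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J50, 60G50. Secondary: 20F67, 47L55.}
\keywords{random walks, space-time boundary, hyperbolic groups, Ancona inequalities, ratio limits}

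\begin{document}

\begin{abstract}
Dor-On, Gekhtman and Prudnikov identified the minimal space-time Martin boundary of a lazy, finitely supported random walk with the union of its minimal $\lambda$-Martin boundaries, $0\le\lambda\le R$. We remove both hypotheses, and on non-elementary hyperbolic groups we pass from the minimal boundary to the whole boundary. For every finitely supported admissible walk on such a group, the space-time boundary fibres over $[0,R]$, its part over $(0,R)$ is $(0,R)\times\partial\Gamma$, and convergence is governed by a saddle point of the Green function. For symmetric walks the fibre over $R$ is exactly the reduced ratio-limit compactification. The fibre over $0$ maps onto $\partial\Gamma$ with fibres in simplices of bounded dimension, and can be larger than the $0$-Martin boundary. We show that the fibration fails on a Heisenberg group. Finally, we compute the $C^*$-envelope of the tensor algebra of every non-deterministic admissible random walk.
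\end{abstract}

\maketitle

\section{Introduction}

The Martin boundary of a random walk records the ways in which the walk can be conditioned to reach a distant point. Prescribing the time of arrival as well leads to the space-time Martin boundary, studied already by Lamperti and Snell \cite{LS63}. To compute it is to prove a ratio limit theorem in which both the time and the endpoint move.

Let $\mu$ be a probability measure on a countable group $\Gamma$. We always assume that $\mu$ is \emph{admissible}, that is, $\supp\mu$ generates $\Gamma$ as a semigroup. It is \emph{lazy} if $\mu(e)>0$. Put
\[
P^n(x,y)=\mu^{*n}(x^{-1}y),\quad G(x,y|\lambda)=\sum_{n\ge0}\lambda^nP^n(x,y),\quad K(x,y|\lambda)=\frac{G(x,y|\lambda)}{G(e,y|\lambda)},
\]
and let $R$ be the radius of convergence of $G$. The space-time chain lives on $\ST=\{(x,m):P^m(e,x)>0\}$ and moves from $(x,m)$ to $(xs,m+1)$ with probability $\mu(s)$. Its Martin boundary $\partial_{\ST}\Gamma$ consists of the pointwise limits of the functions
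\[
(x,m)\longmapsto \frac{P^{n-m}(x,y)}{P^n(e,y)}
\]
as $(y,n)$ leaves every finite subset of $\ST$. The minimal harmonic functions form a subset $\partial^m_{\ST}\Gamma$.

For lazy nearest neighbour walks on free groups, Lalley \cite{Lal91} showed that $\partial_{\ST}\Gamma$ is a cylinder over the space of ends with a cap at the top. He later obtained saddle-point approximations for finite range walks on free groups \cite{Lal93}. The main theorem of Dor-On, Gekhtman and Prudnikov \cite{DGP26} concerns lazy, finitely supported walks on arbitrary groups. It identifies $\partial^m_{\ST}\Gamma$ with the union of the minimal $\lambda$-Martin boundaries $\partial^m_{M,\lambda}\Gamma$, $0\le\lambda\le R$. Here the $0$-Martin boundary is that of the walk restricted to shortest paths from $e$. For symmetric walks with the strong ratio-limit property, they also embed the reduced ratio-limit compactification in $\partial_{\ST}\Gamma$. These results leave open what the other non-minimal points are, and which sequences converge. To our knowledge, this was unknown even for the simple random walk on a surface group of genus two.

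Our first result removes the two hypotheses from the theorem of \cite{DGP26}. This forces a change at $\lambda=0$. Let $\cN=\{q\ge1:P^q(e,e)>0\}$ and
\[
\ST^0=\{(x,m)\in\ST:(x,m-q)\notin\ST\text{ for all }q\in\cN\}.
\]
Let $\partial^m_0\Gamma$ be the minimal Martin boundary of the space-time chain killed on leaving $\ST^0$. For lazy walks this is the minimal $0$-Martin boundary.

\medskip
\noindent\textbf{Theorem \ref{t:minimal}.} \textit{For every admissible probability measure on a countable group,}
\[
\partial^m_{\ST}\Gamma\;\cong\;\partial^m_0\Gamma\ \sqcup\bigsqcup_{0<\lambda\le R}\partial^m_{M,\lambda}\Gamma .
\]

Our main result concerns the whole boundary. For $(y,n)\in\ST$, let the \emph{saddle point} $\lambda(y,n)$ be the point of $[0,R]$ at which $\lambda^n/G(e,y|\lambda)$ is largest. Write $\partial\Gamma$ for the Gromov boundary. For symmetric walks, write $\Delta$ for the reduced ratio-limit compactification, which contains $\partial\Gamma$.

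\medskip
\noindent\textbf{Theorem \ref{t:main}.} \textit{Let $\mu$ be an admissible finitely supported probability measure on a non-elementary hyperbolic group $\Gamma$. The saddle point extends to a continuous map $\Lambda\colon\partial_{\ST}\Gamma\to[0,R]$, and the following hold.}
\begin{enumerate}[(i)]
\item \textit{$\{0<\Lambda<R\}\cong(0,R)\times\partial\Gamma$. The point $(\lambda,\xi)$ is the function $\lambda^mK(x,\xi|\lambda)$, and $(y_k,n_k)$ converges to it if and only if $\lambda(y_k,n_k)\to\lambda$ and $y_k\to\xi$.}
\item \textit{If $\mu$ is symmetric, then $\{\Lambda>0\}\cong\big((0,R)\times\partial\Gamma\big)\cup\big(\{R\}\times\Delta\big)$.}
\item \textit{The set $\{\Lambda=0\}$ maps continuously onto $\partial\Gamma$. Each fibre contains boundedly many minimal points and lies in their convex hull.}
\end{enumerate}
\medskip

Thus Lalley's capped cylinder persists above level $0$, and the embedding of $\Delta$ found in \cite{DGP26} is onto the cap. One might hope that the fibration exists for all groups, and that level $0$ is the $0$-Martin boundary. Both statements are false.

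\medskip
\noindent\textbf{Propositions \ref{p:heis} and \ref{p:segment}.} \textit{There is a lazy symmetric finitely supported walk on a nilpotent group whose space-time boundary contains a proper mixture of different values of $\lambda$. There is such a walk on $\F_2\times\Z/2\Z$ for which a fibre in \textup{(iii)} is a segment containing at most three points of the $0$-Martin boundary.}
\medskip

Two questions remain. We do not determine in general which convex combinations occur in (iii). Nor do we identify the cap for non-symmetric walks, for which, as far as we know, the $R$-Martin boundary and the ratio limits are themselves unknown in general.

The proof of Theorem \ref{t:main} has two main ingredients. The first is a form of the Ancona inequalities \cite{Anc88,Gou14} that holds for each coefficient of the Green function. It uses the Floyd length of paths, as in \cite{GGPY21}, and at $\lambda=R$ it uses results of Gou\"ezel \cite{Gou14} and the rapid decay property. The second is a ratio limit theorem that is uniform in the endpoint. It combines Cram\'er's tilting with a count of idle steps of the kind used in classical ratio limit theorems (see \cite{KO64}).

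Lastly, the operator algebraic theorem of \cite{DGP26}, which extends \cite{DM17}, also holds without laziness or finite support.

\medskip
\noindent\textbf{Theorem \ref{t:envelope}.} \textit{If $\mu$ is admissible and not a point mass, then the $C^*$-envelope of the tensor algebra of $(\Gamma,\mu)$ is its Toeplitz algebra.}
\medskip

\textbf{Organization.} Section \ref{s:prelim} collects the results that we quote, and Section \ref{s:minimal} treats the minimal boundary. Sections \ref{s:ancona} and \ref{s:saddle} provide the two ingredients above, and Section \ref{s:main} proves the main theorem. The counterexamples are in Section \ref{s:examples}, and $C^*$-envelopes are discussed in Section \ref{s:envelope}.

\section{Preliminaries}\label{s:prelim}

\subsection{Harmonic functions and Martin boundaries}
A \emph{path} is a sequence in $\Gamma$ with increments in $\supp\mu$. Its \emph{duration} is its number of steps, and its \emph{weight} is the product of their probabilities. Let $|x|$ be the least duration of a path from $e$ to $x$, and put $P^n=0$ for $n<0$.

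Let $p=\gcd\cN$, and fix $v_0\ge1$ such that the semigroup $\cN$ contains every multiple of $p$ that is at least $v_0$. If $P^n(x,y)>0$, then $n\equiv|y|-|x|\pmod p$. By supermultiplicativity, $P^n(e,e)\le R^{-n}$, and $P^n(e,e)^{1/n}\to R^{-1}$ along $\cN$.

Let $F(x,y|\lambda)$ be the generating function of the paths from $x$ stopped at their first visit to $y$. Writing $\preceq$ for coefficientwise inequality of power series, we have
\begin{equation}\label{e:first}
G(x,y|\lambda)=F(x,y|\lambda)G(e,e|\lambda),\qquad F(x,w|\lambda)G(w,y|\lambda)\preceq G(x,y|\lambda).
\end{equation}
A function $h\ge0$ on $\Gamma$ is \emph{$\lambda^{-1}$-harmonic} if $\lambda Ph=h$. In that case $h(e)\ge F(e,w|\lambda)h(w)$. A function $f\ge0$ on $\ST$ is \emph{harmonic} if $f(x,m)=\sum_s\mu(s)f(xs,m+1)$. Such functions are \emph{normalized} if they equal $1$ at $e$, respectively at $(e,0)$. They are \emph{minimal} if they are non-zero and dominate only their own multiples. We regard $\partial^m_{M,\lambda}\Gamma$, $\partial^m_0\Gamma$ and $\partial^m_{\ST}\Gamma$ as sets of normalized minimal functions, with pointwise convergence.

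By the Martin representation theorem \cite{Dyn69}, $\partial^m_{\ST}\Gamma$ is a Borel subset of $\partial_{\ST}\Gamma$, and every harmonic $f\ge 0$ is the integral of a unique finite measure $\nu_f$ on $\partial^m_{\ST}\Gamma$. If $\mu$ has finite support, all points of the compact space $\partial_{\ST}\Gamma$ are harmonic.

\subsection{Hyperbolic groups}\label{ss:hyp}
In this subsection and in Sections \ref{s:ancona}--\ref{s:main}, $\Gamma$ is non-elementary hyperbolic and $\mu$ is finitely supported. Since $\Gamma$ is non-amenable, $R>1$ and $G(x,y|R)<\infty$; see \cite[Theorem 7.8 and \S12]{Woe00}. Let $\mu_*$ be the least positive value of $\mu$. Let $d$ be the word metric of $\supp\mu\cup(\supp\mu)^{-1}$, with closed balls $B(w,k)$ and Gromov products $(x|y)_w$. Fix $\kappa$ with $d(e,x)\le|x|\le\kappa\, d(e,x)$. The letter $C$ denotes a constant that may change from line to line.

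Paths of least duration are quasi-geodesics. By stability of quasi-geodesics and tree approximation \cite{GH90}, we may fix $D$ with the following properties.
\begin{enumerate}[(G1)]
\item A path of least duration and a geodesic with the same endpoints are at Hausdorff distance at most $D$.
\item Let $\gamma$ be a geodesic ray from $e$ to $\xi\in\partial\Gamma$, and let $w_x$ be a point of $\gamma$ closest to $x$. Then $w_x$ is within $D$ of every geodesic from $e$ to $x$. If $w\in\gamma$ lies at or beyond $w_x$, then $(x|y)_w\le D$ for all $y$ close enough to $\xi$.
\end{enumerate}
It follows from (G1) that
\begin{equation}\label{e:add}
|x|\ge|w|+d(w,x)-C\quad\text{if $w$ is within $D$ of a geodesic from $e$ to $x$.}
\end{equation}

\begin{theorem}\label{t:known}
The following statements are known.
\begin{enumerate}[(a)]
\item \textup{(\cite{Anc88}, \cite[\S27]{Woe00}, \cite{Gou14})} Let $0<\lambda<R$, or let $\lambda=R$ and $\mu$ be symmetric. As $y\to\xi\in\partial\Gamma$, the kernel $K(\cdot,y|\lambda)$ converges to a minimal $\lambda^{-1}$-harmonic function $K(\cdot,\xi|\lambda)$, which depends continuously and injectively on $\xi$.
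\item \textup{(\cite[Lemma 2.5 and Theorem 1.1]{Gou14})} If $\mu$ is symmetric, then the sums $\sum_{d(e,x)=k}G(e,x|R)^2$ are bounded in $k$. Moreover, there are $\beta(x,y)>0$ such that $P^n(x,y)\sim\beta(x,y)R^{-n}n^{-3/2}$ along $n\equiv|y|-|x|\pmod p$.
\item \textup{(\cite{Woe21}; see also \cite{DDG23})} If $\mu$ is symmetric, the ratio-limit kernel $H(x,y)=\beta(x,y)/\beta(e,y)$ converges to $K(x,\xi|R)$ as $y\to\xi$.
\item \textup{(Rapid decay, \cite{dlH88,Jol90})} Convolution by a function $\varphi$ supported in $B(e,k)$ has norm at most $C(1+k)^C\|\varphi\|_2$ on $\ell^2(\Gamma)$.
\end{enumerate}
\end{theorem}

Part (c) is stated in the literature for aperiodic walks. In the periodic case apply it to $(\delta_e+\mu)/2$. This measure has the same Martin kernel at its radius of convergence, and by (b) and the binomial formula it has the same ratio-limit kernel.

For symmetric $\mu$, the \emph{reduced ratio-limit compactification} $\Delta$ is the pointwise closure of $\{H(\cdot,y):y\in\Gamma\}$. By (c), it consists of these functions and the functions $K(\cdot,\xi|R)$. We use the latter to view $\partial\Gamma$ as a subset of $\Delta$.

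\section{Minimal space-time boundary of an arbitrary walk}\label{s:minimal}

In this section $\mu$ is any admissible measure on a countable group. For $\lambda\in[0,R]$, let $\cC_\lambda$ be the cone of harmonic $f\ge0$ on $\ST$ such that
\[
f(x,m+q)=\lambda^qf(x,m)\qquad\text{for all }(x,m)\in\ST,\ q\in\cN.
\]
The next lemma is the shift and moment argument of \cite[Section 6]{DGP26}, with loops in place of lazy steps.

\begin{lemma}\label{l:cone}
Every $f\in\partial^m_{\ST}\Gamma$ lies in exactly one cone $\cC_\lambda$. If $f\ge0$ is normalized and harmonic, and $f(e,q)=\lambda^q$ for all $q\in\cN$, then every harmonic $g$ with $0\le g\le f$ lies in $\cC_\lambda$.
\end{lemma}

\begin{proof}
Let $f\in\partial^m_{\ST}\Gamma$ and $q\in\cN$. The function $(x,m)\mapsto f(x,m+q)$ is defined on $\ST$, harmonic, and at most $f/P^q(e,e)$. Hence it equals $f(e,q)f$. In particular $f(e,q)^{q'}=f(e,qq')=f(e,q')^q$ for $q,q'\in\cN$. So $f(e,q)=\Lambda(f)^q$ for a unique $\Lambda(f)\ge0$ independent of $q$. Since $\Lambda(f)^qP^q(e,e)\le1$, we have $\Lambda(f)\le R$.

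In the second statement, $\Lambda^q$ has mean $\lambda^q$ and second moment $\lambda^{2q}$ under $\nu_f$. Thus $\nu_f$ is carried by $\cC_\lambda$. So is $\nu_g$, because $\nu_f=\nu_g+\nu_{f-g}$ by uniqueness.
\end{proof}

For $\lambda>0$ and $h\in\partial^m_{M,\lambda}\Gamma$, define $\tilde h(x,m)=\lambda^mh(x)$ on $\ST^0$. For $\lambda=0$ and $h\in\partial^m_0\Gamma$, put $\tilde h=h$. We topologize the set of pairs $(\lambda,h)$ by convergence of $\lambda$ and pointwise convergence of $\tilde h$. If $\mu$ is lazy, then $\ST^0=\{(x,|x|):x\in\Gamma\}$, and this is the topology used in \cite{DGP26}.

\begin{theorem}\label{t:minimal}
Let $\mu$ be an admissible probability measure on a countable group. Send $(\lambda,h)$ to $\lambda^mh(x)$ if $\lambda>0$, and to the extension of $h$ by zero if $\lambda=0$. This defines a homeomorphism
\[
\partial^m_0\Gamma\ \sqcup\bigsqcup_{0<\lambda\le R}\partial^m_{M,\lambda}\Gamma\longrightarrow\partial^m_{\ST}\Gamma .
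\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:cone}, $\partial^m_{\ST}\Gamma$ is the disjoint union of the sets of normalized minimal elements of the cones $\cC_\lambda$. We identify these cones.

Let $\lambda>0$ and $f\in\cC_\lambda$. If $(x,m),(x,m')\in\ST$, then $m+q=m'+q'$ for some $q,q'\in\cN$. Therefore $h(x)=\lambda^{-m}f(x,m)$ does not depend on $m$. A function $\lambda^mh(x)$ is harmonic exactly when $\lambda Ph=h$. So $\cC_\lambda$ is isomorphic to the cone of $\lambda^{-1}$-harmonic functions.

The cone $\cC_0$ consists of the harmonic functions that vanish off $\ST^0$. The chain cannot leave $\ST\setminus\ST^0$. Hence these are exactly the extensions by zero of the harmonic functions of the killed chain.

So the map is bijective. Its inverse is continuous because $\lambda=f(e,q)^{1/q}$ and $\tilde h=f|_{\ST^0}$. Every point of $\ST$ has the form $(x,m+q)$ with $(x,m)\in\ST^0$ and $q\in\cN\cup\{0\}$. There $f$ equals $\lambda^q\tilde h(x,m)$, so the map itself is continuous.
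\end{proof}

\begin{example}
One cannot replace $\partial^m_0\Gamma$ by the minimal $0$-Martin boundary. Take the simple random walk on $\langle a\mid a^3\rangle*\langle b\rangle$, and let $x_0=e$, $x_1=a$ and $x_m=a^2b^{m-2}$ for $m\ge2$. Then $x_0,\dots,x_m$ is the only path of duration $m$ from $e$ to $x_m$. Hence the function equal to $4^m$ at $(x_m,m)$ and to $0$ elsewhere is a minimal element of $\cC_0$. It is positive at $(a^2,2)$, although $|a^2|=1$.
\end{example}

\section{Ancona inequalities at a fixed time}\label{s:ancona}

We return to the setting of Subsection \ref{ss:hyp}. The first lemma restates the familiar lower bound on the Floyd length of a path.

\begin{lemma}\label{l:floyd}
There are $\alpha,c>0$ such that, with $M_k=\lceil ce^{\alpha k/2}\rceil$, the following holds. If $(x|y)_w\le D$, then for every path from $x$ to $y$ there is $k\ge0$ such that the path visits $B(w,k)$ at least $M_k$ times.
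\end{lemma}

\begin{proof}
For small $\alpha$, hyperbolicity shows that $\varrho(a,b)=e^{-\alpha(a|b)_w}$ satisfies $\varrho(a,b)\le\sqrt2\max\{\varrho(a,z),\varrho(z,b)\}$. For a chain $x_0,\dots,x_n$ with $n\ge1$, put $S=\sum_t\varrho(x_{t-1},x_t)$. Then $\varrho(x_0,x_n)\le2S$. This follows by induction on $n$, on splitting the chain into one link and two parts, possibly empty, with sums at most $S/2$.

Along a path we have $(x_{t-1}|x_t)_w\ge d(w,x_t)-1$. So every path from $x$ to $y$, including one of duration $0$, satisfies
\[
\sum_{t=0}^ne^{-\alpha d(w,x_t)}\ge\tfrac12e^{-\alpha(D+1)}.
\]
If each ball $B(w,k)$ were visited fewer than $M_k$ times, the left side would be at most $c\sum_ke^{-\alpha k/2}$. This is impossible for small $c$.
\end{proof}

For $a,b\in B(e,k)$, let $E_k^{a,b}(t)$ be the total weight of the paths of duration $t$ from $a$ to $b$ that visit $B(e,k)$ at least $M_k$ times. It vanishes for $t<M_k-1$. Closing up a path gives
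\begin{equation}\label{e:crude}
E_k^{a,b}(t)\le P^t(a,b)\le\mu_*^{-2\kappa k}P^{t+|b^{-1}a|}(e,e)\le\mu_*^{-2\kappa k}R^{-t}.
\end{equation}

\begin{lemma}\label{l:visits}
If $\mu$ is symmetric, then $E_k^{a,b}(t)\le\varepsilon_kR^{-t}(1+t)^{-3/2}$, where $\varepsilon_k$ tends to $0$ faster than every exponential.
\end{lemma}

\begin{proof}
Let $B=B(e,k)$. For $t\ge1$ and $a,b\in B$, let $\Phi_t(a,b)$ be $R^t$ times the probability that the walk from $a$ first returns to $B$ at time $t$ and at the point $b$. The matrix $\Phi=\sum_t\Phi_t$ is symmetric with non-negative entries, and
\[
\sum_{i\ge0}\Phi^i=\big(G(a,b|R)\big)_{a,b\in B}.
\]
The right side is a compression of convolution by $G(e,\cdot|R)\mathbf 1_{B(e,2k)}$. By Theorem \ref{t:known}(b) and (d), its norm is at most $C(1+k)^C$. Applying both sides to a Perron--Frobenius eigenvector of $\Phi$ gives
\[
\|\Phi\|\le\theta_k:=1-C^{-1}(1+k)^{-C}.
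\]

By \eqref{e:crude} and the local limit theorem, $\Phi_t\le C^{k+1}t^{-3/2}J$ entrywise, where $J$ is the all-ones matrix. Its norm is $\#B\le C^{k+1}$. For $t\ge1$,
\[
R^tE_k^{a,b}(t)=\sum_{i\ge\max\{1,M_k-1\}}\ \sum_{t_1+\dots+t_i=t}(\Phi_{t_1}\cdots\Phi_{t_i})(a,b).
\]
In each product some $t_l$ is at least $t/i$. Bound that factor by $C^{k+1}(i/t)^{3/2}J$, and sum freely over the other times and over $l$. This gives
\[
R^tE_k^{a,b}(t)\le C^{k+1}t^{-3/2}\sum_{i\ge\max\{1,M_k-1\}}i^{5/2}\theta_k^{\,i-1}.
\]
The last sum decays superexponentially, since $M_k$ grows exponentially and $(1-\theta_k)^{-1}$ polynomially. The case $t=0$ concerns only the finitely many $k$ with $M_k=1$.
\end{proof}

\begin{proposition}\label{p:ancona}
There are $j_0\ge0$ and $A\colon\Z\to[0,\infty)$, with $A(j)=0$ for $j<-j_0$, such that
\begin{equation}\label{e:ancona}
P^n(x,y)\le\sum_{j+s+s'=n}A(j)P^s(x,w)P^{s'}(w,y)
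\end{equation}
for all $n$ whenever $(x|y)_w\le D$. The sum $C_\lambda=\sum_jA(j)\lambda^j$ is finite for $0<\lambda<R$. If $\mu$ is symmetric, then $A(j)\le CR^{-j}(1+|j|)^{-3/2}$, and in particular $C_R<\infty$.
\end{proposition}

\begin{proof}
We may assume that $w=e$. Given a path from $x$ to $y$, choose $k$ as in Lemma \ref{l:floyd}, and cut the path at its first and last visits to $B(e,k)$. We obtain
\[
P^n(x,y)\le\sum_{k\ge0}\ \sum_{a,b\in B(e,k)}\ \sum_{s+t+s'=n}P^s(x,a)E_k^{a,b}(t)P^{s'}(b,y).
\]
Here $P^s(x,a)\le\mu_*^{-\kappa k}P^{s+|a^{-1}|}(x,e)$ and $P^{s'}(b,y)\le\mu_*^{-\kappa k}P^{s'+|b|}(e,y)$. So \eqref{e:ancona} holds with
\[
A(j)=\sum_{k\ge0}\mu_*^{-2\kappa k}\sum_{a,b\in B(e,k)}E_k^{a,b}\big(j+|a^{-1}|+|b|\big).
\]
The $k$-th term vanishes unless $j\ge M_k-1-2\kappa k$, and these numbers are bounded below. For $\lambda<R$, \eqref{e:crude} gives $C_\lambda\le\sum_kC^{k+1}(\lambda/R)^{M_k}<\infty$, where $C$ depends on $\lambda$. In the symmetric case, Lemma \ref{l:visits} gives $R^jA(j)\le(1+j)^{-3/2}\sum_kC^{k+1}\varepsilon_k$ for $j\ge0$.
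\end{proof}

Summing \eqref{e:ancona} against $\lambda^n$ recovers the usual Ancona inequality
\begin{equation}\label{e:usual}
G(x,y|\lambda)\le C_\lambda\, G(x,w|\lambda)\,G(w,y|\lambda).
\end{equation}

\section{A uniform ratio limit theorem}\label{s:saddle}

For $0<\lambda\le R$, let $Q_{\lambda,y}$ be the probability measure on paths from $e$ to $y$ that gives a path of duration $T$ a mass proportional to $\lambda^T$ times its weight. Thus
\[
Q_{\lambda,y}(T=n)=\frac{\lambda^nP^n(e,y)}{G(e,y|\lambda)}.
\]
Conditioning on $T=n$ gives the \emph{bridge} to $(y,n)$, which does not depend on $\lambda$.

The mean of $T$ is $\lambda\,\partial_\lambda\log G(e,y|\lambda)$. It is strictly increasing in $\lambda$ and tends to $|y|$ as $\lambda\to0$. So for $(y,n)\in\ST$ the saddle point $\lambda(y,n)$ is well defined and non-decreasing in $n$. It vanishes exactly when $n=|y|$, and otherwise the mean of $T$ at $\lambda(y,n)$ is at most $n$. For fixed $y$, it tends to $R$ as $n\to\infty$.

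\begin{lemma}\label{l:tilt}
Let $\delta,\varepsilon>0$. For all large $n$, and all $y$ with $(y,n)\in\ST$ and $n\ge(1+\delta)|y|$, we have $Q_{\lambda(y,n),y}(T=n)\ge e^{-\varepsilon n}$.
\end{lemma}

\begin{proof}
The saddle point maximizes $Q_{\lambda,y}(T=n)$, so it is enough to find one value of $\lambda$ that satisfies the bound. Choose $\lambda_-\in(0,1)$ with $\log\mu_*/\log\lambda_-\le\delta/2$. Then let $\eta>0$ be so small that $(1+\delta/2)/(1+\delta)\le1-2\eta$ and $\lambda_+:=Re^{-\eta}>\lambda_-$. Let $C_0$ bound $(1+C_\lambda)G(e,e|\lambda)$ on $[\lambda_-,\lambda_+]$, and fix an integer $\ell$ with $C_0^{1/\ell}\le e^\eta$.

Cut a path of least duration from $e$ to $y$ into $k=\lceil|y|/\ell\rceil$ pieces of duration at most $\ell$, with increments $u_1,\dots,u_k$. By (G1), \eqref{e:usual} and \eqref{e:first}, for $\lambda\in[\lambda_-,\lambda_+]$ we have
\begin{equation}\label{e:blocks}
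G(e,y|\lambda)\le C_0^{k+1}\prod_iF(e,u_i|\lambda)\le C_0^2e^{\eta n}\prod_iF(e,u_i|\lambda).
\end{equation}
Let $T_1,\dots,T_k$ be independent, with $\E z^{T_i}=F(e,u_i|\lambda z)/F(e,u_i|\lambda)$. Let $S$ be their sum and $m(\lambda)=\E S$, a continuous function of $\lambda$. Jensen's inequality gives
\[
\lambda^{|u_i|-\E T_i}\le\frac{\lambda^{|u_i|}F(e,u_i|1)}{F(e,u_i|\lambda)}\le\mu_*^{-|u_i|}.
\]
Since $\sum_i|u_i|=|y|$, we get $m(\lambda_-)\le(1+\delta/2)|y|\le(1-2\eta)n$. Choose $\lambda\in[\lambda_-,\lambda_+]$ with $m(\lambda)=(1-2\eta)n$ if possible. Otherwise take $\lambda=\lambda_+$, so that $m(\lambda)<(1-2\eta)n$.

The $u_i$ range over a finite set, so the variance of $S$ is $O(n)$, uniformly in $y$ and $\lambda$. By Chebyshev's inequality, for large $n$ there is an integer $n'$ with $|n'-m(\lambda)|\le\eta n$ and $\mathbb P(S=n')\ge1/(2n)$. Concatenation of first-passage paths is injective, so
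\[
\lambda^{n'}P^{n'}(e,y)\ge\frac1{2n}\prod_iF(e,u_i|\lambda).
\]
Now $n-n'$ is a multiple of $p$ and is at least $\eta n$. For large $n$ we therefore have $P^{n-n'}(e,e)\ge e^{-\eta n}R^{-(n-n')}$. Appending a loop and using \eqref{e:blocks}, we find
\[
Q_{\lambda,y}(T=n)\ge\frac{e^{-2\eta n}}{2nC_0^2}\Big(\frac\lambda R\Big)^{n-n'}.
\]
The last factor is at least $(\lambda_-/R)^{3\eta n}$ for the first choice of $\lambda$, and at least $e^{-\eta n}$ for the second. As $\lambda_-$ does not depend on $\eta$, taking $\eta$ small finishes the proof.
\end{proof}

\begin{proposition}\label{p:ratio}
For every $q\in\cN$,
\[
\lim_{n\to\infty}\ \sup_{y:\,(y,n)\in\ST}\left|\frac{P^{n-q}(e,y)}{P^n(e,y)}-\lambda(y,n)^q\right|=0.
\]
\end{proposition}

\begin{proof}
Cut each path into consecutive blocks of $q$ steps and a remainder of $r<q$ steps. Call a block \emph{idle} if it ends where it starts. Let $L$ be the number of idle blocks and $J$ the number of other blocks. The bridge to $(y,n)$ has $t=\lfloor n/q\rfloor$ blocks, and $t\ge n/(2q)$ for $n\geq q$. Each block is idle with the same probability, namely
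\begin{equation}\label{e:idle}
P^q(e,e)\frac{P^{n-q}(e,y)}{P^n(e,y)}=\E[L/t\mid T=n].
\end{equation}

Put $\lambda=\lambda(y,n)$ and $\theta=\lambda^qP^q(e,e)$. We have $\theta<1$ because $G(e,e|R)<\infty$. We must show that \eqref{e:idle} is close to $\theta$. Both vanish if $n=|y|$, so assume that $\lambda>0$. Idle blocks can be inserted and deleted without changing the endpoint. Hence
\begin{equation}\label{e:negbin}
Q_{\lambda,y}(L=l\mid J,r)=\binom{J+l}{l}\theta^l(1-\theta)^{J+1}.
\end{equation}

Fix $\delta>0$, and suppose first that $n\le(1+\delta)|y|$. For the bridge we have $qL\le n-|y|\le\delta n$, so \eqref{e:idle} is at most $2\delta$. Under $Q_{\lambda,y}$ we have $q(J+1)\ge qJ+r\ge|y|$, and \eqref{e:negbin} has mean at least $\theta(J+1)$. Therefore $n\ge\E T\ge(1+\theta)|y|$, and $\theta\le\delta$.

Suppose next that $n>(1+\delta)|y|$. By \eqref{e:negbin}, $Q_{\lambda,y}(T=n,L=l)\le\binom tl\theta^l(1-\theta)^{t-l}$. Hoeffding's inequality then gives
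\[
Q_{\lambda,y}\big(T=n,\ |L/t-\theta|>\delta\big)\le2e^{-\delta^2n/q}.
\]
By Lemma \ref{l:tilt} with $\varepsilon=\delta^2/(2q)$, the bridge probability of $|L/t-\theta|>\delta$ tends to $0$ uniformly in $y$. In both cases \eqref{e:idle} is within $2\delta$ of $\theta$ for large $n$.
\end{proof}

\begin{corollary}\label{c:dom}
Let $u_0=v_0+\min\cN$. Suppose that $(y_k,n_k)\in\ST$, $|y_k|\to\infty$ and $\lambda(y_k,n_k)\to\lambda<\lambda'$. Then there is $C$ such that, for all large $k$ and all $u\ge u_0$,
\[
P^{n_k-u}(e,y_k)\le C(\lambda')^uP^{n_k}(e,y_k).
\]
\end{corollary}

\begin{proof}
Let $q=\min\cN$. For large $k$ we claim that $P^{n-q}(e,y_k)\le(\lambda')^qP^n(e,y_k)$ for all $n\le n_k$. If $(y_k,n)\notin\ST$, both sides vanish. Otherwise $n\ge|y_k|$ is large and $\lambda(y_k,n)\le\lambda(y_k,n_k)$, so Proposition \ref{p:ratio} applies. Iterating proves the corollary for all non-negative multiples $u$ of $q$.

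In general we may assume that $p$ divides $u$. Choose $v\in\cN$ with $v\le u_0$ and $v\equiv u\pmod q$, and use $P^v(e,e)P^{n_k-u}(e,y_k)\le P^{n_k-(u-v)}(e,y_k)$.
\end{proof}

\section{The space-time boundary of a hyperbolic group}\label{s:main}

Let $(y_k,n_k)$ converge to $f\in\partial_{\ST}\Gamma$, so that $n_k\to\infty$. By Proposition \ref{p:ratio}, $\lambda(y_k,n_k)$ converges to a number $\Lambda(f)$, and $f(e,q)=\Lambda(f)^q$ for all $q\in\cN$. Thus $\Lambda$ is continuous, and $f\in\cC_{\Lambda(f)}$ by Lemma \ref{l:cone}.

In the next two propositions we also assume that $y_k\to\xi\in\partial\Gamma$, and we fix a geodesic ray $\gamma$ from $e$ to $\xi$. Let $(x,m)\in\ST$, and let $w\in\gamma$ lie at or beyond $w_x$. By (G2) and Proposition \ref{p:ancona}, for large $k$,
\begin{equation}\label{e:basic}
\frac{P^{n_k-m}(x,y_k)}{P^{n_k}(e,y_k)}\le\sum_{u\ge-j_0}b(u)\rho_k(u),\qquad\rho_k(u)=\frac{P^{n_k-m-u}(w,y_k)}{P^{n_k}(e,y_k)},
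\end{equation}
where $b(u)=\sum_jA(j)P^{u-j}(x,w)$. Note that
\begin{equation}\label{e:two}
\sum_ub(u)\lambda^u=C_\lambda G(x,w|\lambda),\qquad\rho_k(u)\le\mu_*^{-|w|}\frac{P^{n_k-(m+u-|w|)}(e,y_k)}{P^{n_k}(e,y_k)}.
\end{equation}

\begin{proposition}\label{p:positive}
Let $\lambda=\Lambda(f)$. Suppose that $0<\lambda<R$, or that $\lambda=R$ and $\mu$ is symmetric. Then $f(x,m)=\lambda^mK(x,\xi|\lambda)$.
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{t:minimal}, $f(x,m)=\lambda^mh(x)$ for a normalized $\lambda^{-1}$-harmonic function $h$. Since $K(\cdot,\xi|\lambda)$ is minimal, it suffices to show that $h\le CK(\cdot,\xi|\lambda)$. Below, $C$ is independent of $x$, $w$ and $m$.

Fix $x$ and $w$ as above, and choose $m\ge|w|+v_0+j_0$ with $(x,m)\in\ST$. If $m+u\not\equiv|w|\pmod p$, then $\rho_k(u)=0$. For all other $u\ge-j_0$ we have $(w,m+u)\in\ST$, so $\rho_k(u)\to\lambda^{m+u}h(w)$. Recall that $h(w)\le1/F(e,w|\lambda)$. Hence, for every $U$,
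\begin{equation}\label{e:head}
\lim_k\sum_{u\le U}b(u)\rho_k(u)\le\lambda^mC_\lambda G(x,w|\lambda)h(w)\le C\lambda^mK(x,w|\lambda).
\end{equation}

Suppose that $\lambda<R$, and take $\lambda'\in(\lambda,R)$. By \eqref{e:two} and Corollary \ref{c:dom}, the sum over $u>U$ tends to $0$ as $U\to\infty$, uniformly in large $k$. So $h(x)\le CK(x,w|\lambda)$, and we let $w\to\xi$.

Now suppose that $\lambda=R$ and $\mu$ is symmetric. We bound the sum over $u>U$ by the ratio-limit kernel. Decomposing at the first visit to $w$ and applying Fatou's lemma gives $\beta(x,w)\ge F(x,w|R)\beta(e,e)$. Thus $G(x,w|R)\le C\beta(x,w)$. Split the sum defining $b(u)$ at $j=u/2$. Use the local limit theorem for $j\le u/2$, and the bound on $A(j)$ for $j>u/2$. For $u$ large in terms of $x$ and $w$, this gives
\[
R^ub(u)\le C\big(\beta(x,w)+G(x,w|R)\big)u^{-3/2}\le C\beta(x,w)u^{-3/2}.
\]
By the local limit theorem for $(e,w)$, there is therefore $U=U(x,w,m)$ such that
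\begin{equation}\label{e:tail}
b(u)\le CR^mH(x,w)P^{m+u}(e,w)\quad\text{if $u>U$ and $m+u\equiv|w|\pmod p$.}
\end{equation}

The coefficients of $G(e,e|z)$ are comparable to $R^{-n}(1+n)^{-3/2}$ on the semigroup $\cN\cup\{0\}$, and vanish elsewhere. It follows that $G(e,e|z)^2\preceq CG(e,e|z)$. By \eqref{e:first},
\begin{align*}
G(e,w|z)G(w,y|z)&=F(e,w|z)F(w,y|z)G(e,e|z)^2\\
&\preceq CF(e,w|z)G(w,y|z)\preceq CG(e,y|z).
\end{align*}
That is, $\sum_sP^s(e,w)P^{n-s}(w,y)\le CP^n(e,y)$ for all $y$ and $n$. Combined with \eqref{e:tail}, this yields
\[
\sum_{u>U}b(u)\rho_k(u)\le CR^mH(x,w)
\]
for all $k$. Adding \eqref{e:head}, we get $h(x)\le C\big(K(x,w|R)+H(x,w)\big)$. Let $w\to\xi$ and apply Theorem \ref{t:known}(a) and (c).
\end{proof}

\begin{proposition}\label{p:zero}
There are $D'$ and $N_0$, depending only on $(\Gamma,\mu)$, with the following properties. If $\Lambda(f)=0$, then $f$ vanishes outside
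\[
W_\gamma=\{(x,m)\in\ST^0:d(x,\gamma)\le D'\}.
\]
At most $N_0$ points of $\partial^m_{\ST}\Gamma$ vanish outside $W_\gamma$, and $f$ is a convex combination of them.
\end{proposition}

\begin{proof}
Since $f\in\cC_0$, it vanishes off $\ST^0$. Let $(x,m)\in\ST$ with $d(x,\gamma)>D'$, and take $w=w_x$. If $D'$ is large, then (G2) and \eqref{e:add} give $m+u-|w|\ge u_0$ for all $u\ge-j_0$. Each of these numbers either lies in $\cN$ or is not a multiple of $p$. So \eqref{e:two} and $\Lambda(f)=0$ imply that $\rho_k(u)\to0$. Corollary \ref{c:dom} with $\lambda'=1<R$ allows dominated convergence in \eqref{e:basic}. Hence $f(x,m)=0$.

On $\ST^0$ we have $0\le m-|x|<v_0$. So if $(x,m)$ and $(x',m)$ lie in $W_\gamma$, then $|w_x|-|w_{x'}|$ is bounded, and by \eqref{e:add} so is $d(x,x')$. Thus $W_\gamma$ has at most $N_0$ points at each time, for some uniform $N_0$. The values of a harmonic function at one time determine its values at all earlier times. Hence the harmonic functions that vanish outside $W_\gamma$ span a space of dimension at most $N_0$. Distinct points of $\partial^m_{\ST}\Gamma$ are linearly independent, by uniqueness of representing measures. Finally, $\nu_f$-almost every function vanishes wherever $f$ does.
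\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $\mu$ be an admissible finitely supported probability measure on a non-elementary hyperbolic group $\Gamma$. There are continuous maps $\Lambda\colon\partial_{\ST}\Gamma\to[0,R]$ and $\psi\colon\{\Lambda<R\}\to\partial\Gamma$ such that $f\in\cC_{\Lambda(f)}$ for all $f$. If $(y_k,n_k)\to f$, then $\lambda(y_k,n_k)\to\Lambda(f)$, and also $y_k\to\psi(f)$ when $\Lambda(f)<R$. Moreover:
\begin{enumerate}[(i)]
\item The map $(\lambda,\xi)\mapsto\lambda^mK(x,\xi|\lambda)$ is a homeomorphism of $(0,R)\times\partial\Gamma$ onto $\{0<\Lambda<R\}$. A sequence $(y_k,n_k)$ converges to the image of $(\lambda,\xi)$ if and only if $\lambda(y_k,n_k)\to\lambda$ and $y_k\to\xi$.
\item If $\mu$ is symmetric, then $(R,h)\mapsto R^mh(x)$ extends this map to a homeomorphism of the subspace
\[
\big((0,R)\times\partial\Gamma\big)\cup\big(\{R\}\times\Delta\big)\subset[0,R]\times\Delta
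\]
onto $\{\Lambda>0\}$. A sequence with $n_k\to\infty$ converges to $R^mh(x)$ if and only if $\lambda(y_k,n_k)\to R$ and $H(\cdot,y_k)\to h$.
\item For each $\xi\in\partial\Gamma$, the fibre $\{\Lambda=0,\ \psi=\xi\}$ contains between $1$ and $N_0$ minimal points and lies in their convex hull. If $\mu$ is symmetric and each fibre has only one minimal point, then
\[
\partial_{\ST}\Gamma\cong\big([0,R)\times\partial\Gamma\big)\cup\big(\{R\}\times\Delta\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have already constructed $\Lambda$. Let $(y_k,n_k)\to f$ with $\Lambda(f)<R$. Then $y_k$ leaves every finite set, since $\lambda(y,n)\to R$ for fixed $y$. Every accumulation point $\xi$ of $y_k$ is determined by $f$. For $\Lambda(f)>0$ this follows from Proposition \ref{p:positive} and Theorem \ref{t:known}(a). For $\Lambda(f)=0$, the function $f$ is positive at some point $(x_m,m)$ for each $m$, and $x_m\to\xi$ by Proposition \ref{p:zero}. So $y_k$ converges to a point $\psi(f)$ that depends only on $f$. Since $\ST$ is dense in its metrizable compactification, a diagonal argument shows that $\psi$ is continuous.

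(i) The function $\lambda^mK(x,\xi|\lambda)$ is minimal by Theorem \ref{t:minimal}, so it lies in $\partial_{\ST}\Gamma$. By Proposition \ref{p:positive}, $(\Lambda,\psi)$ is then a continuous bijection from $\{0<\Lambda<R\}$ to $(0,R)\times\partial\Gamma$, with the stated inverse. It is proper because $\partial_{\ST}\Gamma$ is compact, and so it is a homeomorphism. The convergence criterion follows by considering accumulation points.

(ii) Let $(y_k,n_k)\to f$, where $f(x,m)=R^mh(x)$. Along a subsequence on which $y_k=y$ is constant, the local limit theorem gives $h=H(\cdot,y)$. Along a subsequence on which $y_k\to\xi$, Proposition \ref{p:positive} gives $h=K(\cdot,\xi|R)$. By Theorem \ref{t:known}(c), $H(\cdot,y_k)\to h$ in both cases, hence along the whole sequence. Conversely, every $R^mH(x,y)$ lies in the compact set $\{\Lambda=R\}$, and hence so does $R^mh(x)$ for every $h\in\Delta$.

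It follows that
\[
\Pi(f)=\lim_k\big(\lambda(y_k,n_k),H(\cdot,y_k)\big)\in[0,R]\times\Delta
\]
is well defined on all of $\partial_{\ST}\Gamma$. It equals $(\Lambda,\psi)$ on $\{\Lambda<R\}$, and it is continuous by the same diagonal argument. On $\{\Lambda>0\}$ it is a proper bijection onto the stated space, which proves (ii).

(iii) If $y_k\to\xi$, then any accumulation point of $(y_k,|y_k|)$ lies in the fibre. Let $\gamma$ be a ray from $e$ to $\xi$. A point of $\partial^m_{\ST}\Gamma$ that vanishes outside $W_\gamma$ has $\Lambda=0$, and it has $\psi=\xi$ by the first paragraph. The first claim now follows from Proposition \ref{p:zero}. Under the hypotheses of the second claim, $\Pi$ is injective on the compact space $\partial_{\ST}\Gamma$.
\end{proof}

\section{Two counterexamples}\label{s:examples}

We first show that the fibration of Theorem \ref{t:main} does not exist for general groups.

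\begin{proposition}\label{p:heis}
There is a lazy symmetric finitely supported admissible measure on a nilpotent group such that some $f\in\partial_{\ST}\Gamma$ satisfies $f(e,2)>f(e,1)^2$. In particular, $f$ lies in no cone $\cC_\lambda$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the lattice in the five-dimensional Heisenberg group generated by $a_1,b_1,a_2,b_2$, where $z=[a_2,b_2]$ is central, $[a_1,b_1]=z^4$, and generators with different indices commute. Let $\sigma>0$ be small, with $\sigma^{-1/2}$ an integer. Put
\[
\mu(e)=\alpha,\qquad\mu(a_1^{\pm1})=\mu(b_1^{\pm1})=\alpha\sigma^4,\qquad\mu(a_2^{\pm1})=\mu(b_2^{\pm1})=\alpha\sigma^3,
\]
where $\alpha$ normalizes. Consider the bridge to $y=z^{4N^2}$ at an integer time $n=N\sigma^{\tau-3}$, with $\tau\in[1/2,2]$. Let $k_i$ count the letters of index $i$, and let $k=k_1+k_2$. The probability of $(k_1,k_2)$ is proportional to
\[
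\omega(k_1,k_2)=\binom nk\sigma^{4k_1+3k_2}W(k_1,k_2),
\]
where $W(k_1,k_2)\le8^k$ is the number of such words that represent $y$.

In such a word, the letters of index $i$ trace a closed path in $\Z^2$ with signed area $A_i$. We have $|A_i|\le k_i^2/16$ and $4A_1+A_2=4N^2$. So $W=0$ unless $x_1=k_1/(4N)$ and $x_2=k_2/(8N)$ satisfy $x_1^2+x_2^2\ge1$, which forces $k\ge4N$. Squares show that $W(4N,0)\ge1$ and $W(0,8N)\ge1$.

Put $E=(1+\tau)k_1+\tau k_2$ and $E_0=N\min\{4(1+\tau),8\tau\}\ge4N$. From $(n/k)^k\le\binom nk\le(n/N)^ke^N$ we get
\[
\omega(k_1,k_2)\le e^N8^k\sigma^E,\qquad\max\{\omega(4N,0),\omega(0,8N)\}\ge8^{-8N}\sigma^{E_0}.
\]
Hence, given $c>0$, we can fix $\sigma$ so small that the event $E\ge E_0+ck$ has probability $o(1)$ as $N\to\infty$, uniformly in $\tau$. Let $I=(3,5)$ and $I'=(7,9)$. For a suitable absolute constant $c$, this event occurs in each of the following cases.
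\begin{itemize}
\item $k/N\notin I\cup I'$. Here $(x_1,x_2)$ stays away from $(1,0)$ and $(0,1)$, so $x_1+x_2-1$ is bounded below by a positive constant. Also $E\ge E_0(x_1+x_2)$ and $k\le8N(x_1+x_2)$.
\item $\tau=2$ and $k/N\in I'$. Here $E\ge2k\ge14N$ and $E_0=12N$.
\item $\tau=1/2$ and $k/N\in I$. Here $k_1\ge3N$, so $E=k_1+k/2\ge5N$, while $E_0=4N$.
\end{itemize}

Thus, with probability $1-o(1)$, the ratio $k/N$ lies in $I\cup I'$. It lies in $I$ for the smallest $n$ and in $I'$ for the largest. Passing from $n$ to $n+1$ multiplies $\omega$ by $(n+1)/(n+1-k)$, which belongs to $[1,2]$ when $k\le9N$. So for large $N$ there is an $n$ at which both $I$ and $I'$ have probability at least $1/4$. For this $n$, the variance of $k/n$ is at least $\sigma^5/4$.

Let $f$ be an accumulation point of these pairs $(y,n)$, and let $L=n-k$ be the number of lazy steps. As in \eqref{e:idle}, along a subsequence,
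\[
\alpha f(e,1)=\lim\E\frac Ln,\qquad\alpha^2f(e,2)=\lim\E\frac{L(L-1)}{n(n-1)}.
\]
Therefore $\alpha^2\big(f(e,2)-f(e,1)^2\big)\ge\sigma^5/4$.
\end{proof}

For level $0$ we use a walk from \cite[Section 5]{DGP26}. Let $\Gamma=\F_2\times\Z/2\Z$, with $\F_2=\langle a,b\rangle$. Let $\mu$ give mass $\alpha\in(0,1)$ to the identity, and mass $r=(1-\alpha)/6$ to each of $(a^{\pm1},0)$, $(a^{\pm1},1)$ and $(b^{\pm1},0)$. The $0$-Martin boundary is identified with the set of limits in $\partial_{\ST}\Gamma$ of sequences $(y_k,|y_k|)$.

\begin{proposition}\label{p:segment}
For this walk and $\xi=ab^\infty$, the fibre $\{\Lambda=0,\ \psi=\xi\}$ is a non-degenerate segment. At most three of its points lie in the $0$-Martin boundary.
\end{proposition}

\begin{proof}
The support of a function $f$ in the fibre is a union of paths $(x_m,m)_{m\ge0}$ with $|x_m|=m$ and $x_m\to\xi$. There are two such paths, given by $x_m=(ab^{m-1},\epsilon)$ for $m\ge1$, with $\epsilon\in\{0,1\}$. On them $f=c_\epsilon r^{-m}$, where $c_0+c_1=1$. So the fibre lies in a segment parametrized by $\theta=c_0-c_1\in[-1,1]$.

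If $((ag,0),n)$ tends to $f$, then $\theta$ is the limit of
\[
\frac{P^{n-1}(e,(g,0))-P^{n-1}(e,(g,1))}{P^{n-1}(e,(g,0))+P^{n-1}(e,(g,1))}.
\]
Replacing $(ag,0)$ by $(ag,1)$ changes the sign. Project the walk to $\F_2$, where $a^{\pm1}$ have mass $2r$ and $b^{\pm1}$ have mass $r$. The two lifts of a step $a^{\pm1}$ cancel in the numerator. So the quotient is the probability that the projected bridge to $(g,n-1)$ makes no step $a^{\pm1}$. For bridges of least duration it is $0$ or $1$. Hence $\theta\in\{-1,0,1\}$ on the $0$-Martin boundary.

Now fix $s>0$, and take $g=b^N$ and $n-1=N+j$, with $j=\lfloor s\sqrt N\rfloor$. Every accumulation point lies in the fibre, because $j=o(N)$ makes \eqref{e:idle} tend to $0$. The projected paths have total weight
\[
\sum_i\binom{N+j}{N+2i}\alpha^{j-2i}w_i,
\]
where $w_i$ is the weight of the paths to $b^N$ with $N+2i$ steps, none of them lazy. Such a path is determined by the positions of its $i$ steps towards $e$ and by the letters that they cancel. So $w_i\le r^N(CN)^i/i!$ for $2i\le N$. For fixed $i$, the main contribution comes from $i$ separate backtracks, and $w_i\sim r^N(9r^2N)^i/i!$. Here each position contributes $2(2r)^2$ for backtracks in $a^{\pm1}$ and $r^2$ for a backtrack in $b$. If the steps $a^{\pm1}$ are forbidden, $9r^2$ becomes $r^2$.

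Finally, $\binom{N+j}{N+2i}/\binom{N+j}N$ is at most $(s^2/N)^i$, and is asymptotic to it for fixed $i$. Dominated convergence gives $\theta=\exp(-8r^2s^2/\alpha^2)$. By symmetry and compactness, every $\theta\in[-1,1]$ occurs.
\end{proof}

\section{$C^*$-envelopes of tensor algebras}\label{s:envelope}

Let $\mu$ be any admissible measure on a countable group. We use the definitions of \cite[Section 2]{DGP26}. The Fock space has an orthonormal basis $e^{(m)}_{x,z}$, indexed by the triples with $P^m(x,z)>0$. For $P^n(x,y)>0$, set
\[
S^{(n)}_{x,y}e^{(m)}_{y',z}=\delta_{y,y'}\sqrt{\frac{P^n(x,y)P^m(y,z)}{P^{n+m}(x,z)}}\;e^{(n+m)}_{x,z}.
\]
These operators generate the tensor algebra $\T^+(\Gamma,\mu)$ as a norm-closed algebra, and the Toeplitz algebra $\T(\Gamma,\mu)$ as a $C^*$-algebra. The $C^*$-envelope of $\T^+(\Gamma,\mu)$ is the quotient of $\T(\Gamma,\mu)$ by the largest ideal whose quotient map is completely isometric on $\T^+(\Gamma,\mu)$.

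Following \cite{DM17,DGP26}, we show that a loop operator peaks at a single basis vector. The required gap comes from a direct inequality, which replaces the use of the boundary in \cite{DGP26}.

\begin{lemma}\label{l:gap}
If $\mu$ is not a point mass, there are $q\in\cN$ and $c>0$ such that $P^{m+q}(e,z)\ge\big(P^q(e,e)+c\big)P^m(e,z)$ for all $z\in\Gamma$ and $m\ge1$.
\end{lemma}

\begin{proof}
By admissibility, there are two loops at $e$ with different last increments. Repeating them, we may assume that they have the same duration $q$. Let $c$ be the smaller of their weights.

The paths to $(z,m+q)$ that are at $e$ at time $q$ have total weight $P^q(e,e)P^m(e,z)$. We construct further paths. Given a path to $(z,m)$ with first increment $s$, insert after its first step one of the two loops, with last increment $s'\ne s$. At time $q$ the new path is at $s(s')^{-1}\ne e$. This operation is injective and multiplies weights by at least $c$.
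\end{proof}

\begin{theorem}\label{t:envelope}
If $\mu$ is admissible and not a point mass, then the $C^*$-envelope of $\T^+(\Gamma,\mu)$ is $\T(\Gamma,\mu)$.
\end{theorem}

\begin{proof}
Fix $z\in\Gamma$ and let $S=S^{(q)}_{z,z}$, with $q$ as in Lemma \ref{l:gap}. The operator $S^*S$ is diagonal. Its entry at $e^{(0)}_{z,z}$ is $1$, and its other entries are at most $\theta=P^q(e,e)/(P^q(e,e)+c)<1$. So the projection $\Pi_z$ onto $\mathbb Ce^{(0)}_{z,z}$ is the norm limit of $(S^*S)^k$, and belongs to $\T(\Gamma,\mu)$.

Let $\mathcal J$ be an ideal whose quotient map is isometric on $\T^+(\Gamma,\mu)$. Then $\Pi_z\notin\mathcal J$, since $\|S-S\Pi_z\|^2\le\theta<\|S\|^2$. Suppose that $0\ne X\in\mathcal J$. The generators and their adjoints preserve the second index of the basis vectors. So $\langle Xe^{(m)}_{x,z},e^{(m')}_{x',z}\rangle\ne0$ for some indices. Since $e^{(m)}_{x,z}=S^{(m)}_{x,z}e^{(0)}_{z,z}$, the operator
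\[
\Pi_z\big(S^{(m')}_{x',z}\big)^*X\,S^{(m)}_{x,z}\,\Pi_z\in\mathcal J
\]
is a non-zero multiple of $\Pi_z$. This is a contradiction, so $\mathcal J=0$.
\end{proof}

The hypothesis cannot be dropped: the trivial group gives the disc algebra, whose $C^*$-envelope is $C(\mathbb T)$.

\end{document}
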